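# The low-lying spectrum of a quasi-exactly solvable spin chain with nearest-neighbors interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy spectrum of the su(n) chain with site-dependent nearest-neighbors couplings introduced by Enciso, Finkel, González-López and Rodríguez, for which four levels were known. As the number N of spins grows, the eigenvalues in any bounded interval cluster at the integers and are labeled by semistandard Young tableaux. We compute the leading deviation of each of them from its integer limit. This deviation is positive except for four tableaux, which give precisely the known levels. In this way we prove, in any fixed energy range and for N large enough, the conjectures of those authors on the position, uniqueness and degeneracy of the integer levels. Their conjecture on the number of independent algebraic states is proved for all N ≥ 5. We also show that at every fixed temperature the partition function is asymptotic to that of the Polychronakos–Frahm chain.

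## 1. Introduction

Exact results on quantum spin chains come mostly from two families of models. The first descends from the Heisenberg chain, with equal couplings between nearest neighbors. The second consists of the chains of Haldane–Shastry type [3,4], in which all pairs of spins interact. An example is the Polychronakos–Frahm (PF) chain [5,6]

$$
\mathcal H_{\rm PF}=\sum_{i<j}\frac{1-S_{ij}}{(\zeta_i-\zeta_j)^2},\qquad \zeta_i=\sum_{j\ne i}\frac1{\zeta_i-\zeta_j},\tag{1}
$$

where $S_{ij}$ exchanges two su(n) spins. Its energies are all integers, and its partition function is known in closed form [7].

Enciso, Finkel, González-López and Rodríguez [1] truncated both sums in (1) to nearest neighbors, obtaining the chain

$$
\mathcal H=\sum_{i=1}^N h_i\,(1-S_{i,i+1}),\qquad h_i=(\xi_{i+1}-\xi_i)^{-2},\tag{2}
$$

$$
\xi_i=\frac1{\xi_i-\xi_{i-1}}+\frac1{\xi_i-\xi_{i+1}},\tag{3}
$$

with indices taken modulo $N$. They showed that (3) has a unique solution with $\xi_1<\dots<\xi_N$, and that $\xi_i=-\xi_{N+1-i}$. Their main result is the construction of eigenstates $\varphi_0,\dots,\varphi_3$ with energies $0,1,2,3$, the last of which requires $n\ge3$. On the basis of numerical diagonalization they made three conjectures for $N\ge5$ (see also [2, Conjecture 4.15]):

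- **(C1)** For a spin content with $p$ distinct spin values, the states $\varphi_1,\varphi_2,\varphi_3$ span spaces of dimensions exactly $p-1$, $p-1$, $\binom{p-1}2$.
- **(C2)** The only integer energies are $0,1,2$ and, for $n\ge3$, also $3$. They are the first three levels and the fifth.
- **(C3)** The states $\varphi_j$ span all the eigenstates with integer energy.

We know of no later work settling these conjectures, although several general results bear on them. The operator (2) generates the interchange process on a weighted cycle. Its gap is therefore the one-magnon gap, by the theorem of Caputo, Liggett and Richthammer [8], and the corresponding eigenspace is described by Belotserkovskiy and Chen [9]. Alon [10] has bounded the energy of $k$ magnons from below by a constant multiple of $k$ times the gap. For homogeneous ferromagnets, the free-boson picture of spin-wave theory [11] has been justified to leading order in [12–14]. For the chain (2), however, this picture predicts that *every* low-lying level tends to an integer. Conjectures (C2) and (C3) thus depend on the corrections to it.

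In this paper we shall obtain all the levels of (2) in an arbitrary bounded interval, together with their leading corrections (Theorem 2). There are two kinds of correction. The interaction between magnons produces shifts of order $1/N$. The bond joining the first and last sites produces shifts of order $(\log N)^{M-1}/N$, with $M\ge3$. The resulting shift vanishes only for the four levels of Ref. [1].

It follows that for every $E\ge4$ there is an $N_0(E)$, independent of $n$, such that (C2) and (C3) hold for energies up to $E$ whenever $N\ge N_0(E)$. We also prove (C1) for all $N\ge5$, and find the large $N$ limit of the partition function. We do not compute $N_0(E)$, nor do we exclude integer eigenvalues above the chosen range, so (C2) and (C3) remain open in their unrestricted form.

Section 2 contains the necessary estimates on the sites. Section 3 deals with the algebraic levels for arbitrary $N$. Section 4 is devoted to the main theorem, and ends with an example. The partition function and the level density are studied in Section 5, and our conclusions are collected in Section 6. Two appendices contain bounds for open subchains and for traces.

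## 2. The chain sites

Throughout the paper $N\ge5$. The letters $C,c$ denote positive constants independent of $N$, and $\tilde O$ denotes a bound valid up to a power of $\log N$. We set

$$
b=\xi_N,\qquad \delta_i=\xi_{i+1}-\xi_i,\qquad u_i=1/\delta_i,
$$

so that $\delta_0=\delta_N=-2b$ and Eq. (3) reads $\xi_i=u_{i-1}-u_i$. We shall first prove that

$$
u_i\asymp Ne^{-\xi_i^2/2}\quad(1\le i<N),\qquad b^2=2\log N-\log\log N+O(1),\qquad \sum_{i<N}\delta_i^2=O(1/b).\tag{4}
$$

The first two estimates are rigorous forms of laws obtained heuristically in [1].

Summing Eq. (3) gives, for $1\le i<N$,

$$
v_i\equiv-\sum_{j\le i}\xi_j=u_i+\frac1{2b}\ge b .
$$

Since $\xi_2<0$ we have $b-1/(2b)=u_1>1/b$. Hence $b^2>3/2$, and

$$
\tfrac23\,v_i<u_i<v_i .\tag{5}
$$

Summation by parts yields

$$
\sum_i\xi_i^2=N,\qquad \sum_i\xi_i^4=\sum_i(\xi_i^2+\xi_i\xi_{i+1}+\xi_{i+1}^2)\le3N,
$$

and Hölder's inequality then gives $N/\sqrt3\le\sum_i|\xi_i|\le N$.

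Let $\ell=\lfloor N/2\rfloor$. Then $v_\ell=\frac12\sum_i|\xi_i|$, so $u_\ell\asymp N$. Moreover $v_i/i\ge v_\ell/\ell\ge1/\sqrt3$ for $i\le\ell$. By (5),

$$
\delta_i=\delta_{N-i}\le\min\Big(\frac3{2b},\frac3i\Big),\qquad 1\le i\le\ell,
$$

which implies the last estimate in (4).

For $2\le j\le\ell$ put $t_j=|\xi_j|\delta_j=1-u_{j-1}/u_j$. Since $v_j\ge j|\xi_j|$, we have $t_j\le3/(2j)$, and therefore

$$
\xi_j^2-\xi_{j+1}^2=2t_j-\delta_j^2=2\log(u_j/u_{j-1})+O(j^{-2}).
$$

We sum from $j=i+1$ to $\ell$, using $|\xi_{\ell+1}|\le\delta_\ell$ and $|\xi_{i+1}^2-\xi_i^2|\le3$. This gives the first estimate in (4) for $i\le\ell$, and by symmetry for all $i<N$. Taking $i=1$ gives $b\asymp Ne^{-b^2/2}$, whence the second.

Consider next the one-magnon Hamiltonian

$$
(Lf)(i)=h_i\big(f(i)-f(i+1)\big)+h_{i-1}\big(f(i)-f(i-1)\big),
$$

with scalar product $\langle f,g\rangle=N^{-1}\sum_if(i)g(i)$. Let $\gamma$ be the standard Gaussian measure and $p_m=x^m/\sqrt{m!}+\cdots$ its orthonormal Hermite polynomials, which satisfy $xp_m'-p_m''=mp_m$. We identify a polynomial with its values at the sites. Taylor's formula and Eq. (3) give

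$$
Lp_m=mp_m+\rho_m,\qquad \rho_m(i)=-\sum_{l\ge3}\frac{p_m^{(l)}(\xi_i)}{l!}\Big[\delta_i^{\,l-2}+(-\delta_{i-1})^{l-2}\Big].\tag{6}
$$

In particular, $\rho_0=\rho_1=\rho_2=0$.

Let $m\ge3$. Since $\delta_i-\delta_{i-1}=\xi_i\delta_i\delta_{i-1}$, for $1<i<N$ we have $|\rho_m(i)|\le Cb^{m-2}(\delta_{i-1}^2+\delta_i^2)$. By (4), these terms add up to $O(b^{m-3})$. At the two ends the bond $\delta_N=-2b$ dominates. The identity

$$
-\sum_{l\ge3}\binom ml(-2)^{l-2}=\frac{m(m-2)}2+\frac{1-(-1)^m}4=\Big\lfloor\frac{(m-1)^2}2\Big\rfloor
$$

shows that

$$
\rho_m(N)=(-1)^m\rho_m(1)=\Big\lfloor\frac{(m-1)^2}2\Big\rfloor\frac{b^{m-2}}{\sqrt{m!}}+O(b^{m-4}).
$$

Consequently

$$
\sum_i|\rho_m(i)|=O(b^{m-2}),\qquad \|\rho_m\|=O\Big(\frac{b^{m-2}}{\sqrt N}\Big),\qquad N\langle p_m,\rho_m\rangle=\omega_mb^{2m-2}\big(1+O(1/b)\big),\tag{7}
$$

where $\omega_m=\frac2{m!}\lfloor(m-1)^2/2\rfloor$.

Finally, $\langle1,Lp_m\rangle=0$ implies $\langle1,p_m\rangle=\tilde O(1/N)$ for $m\ge1$. Thus for every polynomial $f$

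$$
\frac1N\sum_if(\xi_i)=\int f\,d\gamma+\tilde O(1/N).\tag{8}
$$

By the method of moments, the distribution of the sites converges weakly to $\gamma$.

## 3. The algebraic levels

We shall freely use the representation theory of the symmetric group $\mathfrak S_N$ [15]. By Schur–Weyl duality,

$$
(\mathbb C^n)^{\otimes N}=\bigoplus_\lambda V_\lambda\otimes W_\lambda,
$$

where $\lambda$ runs over the partitions of $N$ with at most $n$ rows, and $V_\lambda$, $W_\lambda$ are irreducible under $\mathfrak S_N$ and su(n), respectively. The Hamiltonian acts only on $V_\lambda$. Its spectrum there does not depend on $n$, and each eigenvalue is repeated $\dim W_\lambda$ times in the full space. We write $\lambda=(N-k,\mu)$, where $\mu$ is a partition of $k$.

Let $M_k$ be the space of functions of $k$ distinct sites $(i_1,\dots,i_k)$, with scalar product $N^{-k}\sum FG$. A polynomial $P(x_1,\dots,x_k)$ defines an element of $M_k$ through $x_a=\xi_{i_a}$. The space $M_k$ contains only representations with $\lambda_1\ge N-k$. For $N\ge2k$, its part with $\lambda_1=N-k$ is $\bigoplus_{\mu\vdash k}V_{(N-k,\mu)}\otimes V_\mu$, where $\mathfrak S_k$ acts on the second factor by permuting the arguments.

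The central element

$$
\mathcal K=\frac1N\sum_{i<j}(1-S_{ij})
$$

acts on $V_\lambda$ as $\big[\binom N2-\operatorname{ct}(\lambda)\big]/N$, where $\operatorname{ct}(\lambda)$ is the sum of the contents of the boxes of $\lambda$. For fixed $\mu$ this equals $k+O(1/N)$. It is always at least $k/2$, because $\operatorname{ct}(\lambda)\le N(\lambda_1-1)/2$. We show in Appendix A that

$$
\mathcal H\ge\tfrac23\,\mathcal K,\qquad\text{so that}\qquad \mathcal H\ge k/3\ \text{ on }V_{(N-k,\mu)}.\tag{9}
$$

**Proposition 1.** *Let $N\ge5$.*

1. *The two lowest eigenvalues of $\mathcal H$ on $V_{(N-1,1)}$ are $1$ and $2$, and the lowest one on $V_{(N-2,1,1)}$ is $3$. All three are simple.*
2. *The states $\varphi_1,\varphi_2,\varphi_3$ span the products of these eigenvectors with the corresponding $W_\lambda$, and (C1) holds.*
3. *The first excited level of the chain is $1$, and its eigenspace is spanned by the states $\varphi_1$.*

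*Proof.* By (6), $1,\xi,\xi^2-1$ are eigenvectors of $L$ with eigenvalues $0,1,2$. Since $1-S_{ij}$ has rank one on $\mathbb R^N$, on an exterior power of $\mathbb R^N$ the operator $\mathcal H$ is the sum of the operators $L$ acting on each factor (cf. [16]).

In the basis $e_i\wedge e_j\wedge e_l$, with $i<j<l$, its matrix is irreducible and has nonpositive off-diagonal entries. This includes the entries coming from the bond $(N,1)$, because a cyclic permutation of three factors is even. The components of the eigenvector $1\wedge\xi\wedge(\xi^2-1)$ are positive Vandermonde determinants. By the Perron–Frobenius theorem, it is the nondegenerate ground state. Hence $0,1,2$ are the three lowest eigenvalues of $L$, and the others exceed $2$. Since $V_{(N-2,1,1)}=\bigwedge^2V_{(N-1,1)}$, part 1 follows.

For a spin state $|s\rangle$, define the equivariant map

$$
\phi_s(F)=\frac1{N!}\sum_{\sigma\in\mathfrak S_N}F(\sigma(1),\sigma(2))\,\sigma|s\rangle,\qquad F\in M_2 .
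$$

The states of Ref. [1] are

$$
\varphi_1=\phi_s(x_1),\qquad\varphi_2=\phi_s\big(x_1^2+(N-1)x_1x_2\big),\qquad\varphi_3=\phi_s\big(x_1x_2(x_1-x_2)+2x_1\big).
$$

For $\varphi_3$ one requires $S_{12}|s\rangle=-|s\rangle$. For $\varphi_2$ one requires that $S_{12}|s\rangle=|s\rangle$ and that $\phi_s(A)$ be totally symmetric, where $A\in M_2$ is the adjacency matrix of the cycle.

Every equivariant map $\phi$ from $M_2$ to the states of a given spin content is of the form $\phi_s$. It suffices to take $|s\rangle=N(N-1)\phi(\mathbf 1_{(1,2)})$. This state satisfies $S_{12}|s\rangle=\pm|s\rangle$ if $\phi$ annihilates the functions of the opposite symmetry. Conversely, if $S_{12}|s\rangle=\pm|s\rangle$, then $\phi_s$ annihilates those functions.

We now examine the three polynomials.

- The function $x_1$ is the eigenvector $\xi$ in a copy of $V_{(N-1,1)}$.
- The antisymmetric part of the third polynomial is $(x_1^2-1)x_2-x_1(x_2^2-1)$. This is the eigenvector of energy $3$ in $V_{(N-2,1,1)}$.
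- The symmetric functions decompose as $V_{(N)}\oplus V_{(N-1,1)}\oplus V_{(N-2,2)}$, the last summand consisting of those with zero row sums. Since $A$ is a constant plus a nonzero element of this summand, the condition on $\phi_s(A)$ means that $\phi_s$ annihilates $V_{(N-2,2)}$. The symmetric part of the second polynomial has row sums $-\frac N2(\xi_i^2-1)$. It thus has no component in $V_{(N)}$, and its component in $V_{(N-1,1)}$ is a nonzero multiple of $\xi^2-1$.

In each case, therefore, the states obtained are the images of a fixed nonzero vector of $V_\lambda$ under all the equivariant maps from $V_\lambda$ to the states of the given content. By irreducibility, the dimension of this space is the multiplicity of $V_\lambda$, which is a Kostka number. It equals $p-1$ for $\lambda=(N-1,1)$ and $\binom{p-1}2$ for $\lambda=(N-2,1,1)$. This proves part 2.

Lastly, the content sum increases with the dominance order. If $\lambda_1\le N-2$ we thus have $\mathcal K\ge2-2/N$, which is its value for $(N-2,2)$. Eq. (9) then gives $\mathcal H\ge16/15$ on these sectors. ∎

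Part 3 can also be deduced from part 1 and Refs. [8,9].

## 4. The low-lying spectrum

Let $\tau$ be a semistandard tableau of shape $\mu$ with positive integer entries, and denote by $|\tau|$ the sum of its entries. If no entry exceeds $2$, let $r$ and $s$ be the numbers of ones and twos, let $t=\mu_2$, and set

$$
w_\tau=r(r-1)+10s(s-1)+4(rs-t)+4(r-t)(s-t).\tag{10}
$$

If the largest entry is $M\ge3$ and it occurs $\kappa$ times, set

$$
w_\tau=\frac{2\kappa}{M!}\Big\lfloor\frac{(M-1)^2}2\Big\rfloor(2\log N)^{M-1}.\tag{11}
$$

Since $t\le\min(r,s)$, each term of (10) is nonnegative. Thus $w_\tau=0$ exactly when $\tau$ has no entry above $2$, $r,s\le1$ and $t=rs$. This leaves four tableaux: the empty one, the single boxes $[1]$ and $[2]$, and the column with entries $1,2$.

**Theorem 2.** *Fix a partition $\mu$ of $k$ and an integer $m\ge0$. For large $N$, the eigenvalues of $\mathcal H$ on $V_{(N-k,\mu)}$ lying in $[m-\frac12,m+\frac12)$, counted with multiplicity, can be labeled by the semistandard tableaux $\tau$ of shape $\mu$ with $|\tau|=m$, in such a way that*

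$$
E_\tau=m+\frac{w_\tau}N\,\big(1+o(1)\big).\tag{12}
$$

*In particular, $E_\tau=m$ exactly if $w_\tau=0$, while $m<E_\tau<m+\frac12$ otherwise.*

The case $k=0$ is trivial, so let $k\ge1$. We shall construct approximate eigenstates, show that there are no others, and then compute the shifts.

*Approximate eigenstates.* For $\mathbf m=(m_1,\dots,m_k)$ let $p_{\mathbf m}=\prod_ap_{m_a}(x_a)$ and $|\mathbf m|=\sum_am_a$. We write $\|\cdot\|_\gamma$ for the norm of $L^2(\gamma^{\otimes k})$. By (8), the scalar product in $M_k$ of two fixed polynomials differs from the Gaussian one by $\tilde O(1/N)$.

On a product $\prod_af_a(i_a)$, the operator $1-S_{ij}$ acts as the sum of its actions on the separate factors, except when both $i$ and $j$ are occupied. If $\{i_a,i_c\}=\{i,j\}$, there is an additional term in which $f_a(i_a)f_c(i_c)$ is replaced by

$$
\big(f_a(i)-f_a(j)\big)\big(f_c(i)-f_c(j)\big).
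$$

Together with (6), this gives the exact identity

$$
(\mathcal H-|\mathbf m|)\,p_{\mathbf m}=Xp_{\mathbf m}+Yp_{\mathbf m},\tag{13}
$$

where

$$
Xp_{\mathbf m}=\sum_a\rho_{m_a}(i_a)\prod_{e\ne a}p_{m_e}(x_e),
$$

$$
Yp_{\mathbf m}=\sum_{a<c}A(i_a,i_c)\,p_{m_a}[x_a,x_c]\,p_{m_c}[x_a,x_c]\prod_{e\ne a,c}p_{m_e}(x_e).
$$

Here $f[x,y]=(f(x)-f(y))/(x-y)$, which is again a polynomial. We extend $X$ and $Y$ linearly. Both commute with $\mathfrak S_k$.

Since $\sum_i|\delta_i|=4b$, Eq. (8) shows that $N^{-1}\sum_if(\xi_i,\xi_{i+1})\to\int f(x,x)\,d\gamma$ for every polynomial $f$. It follows that

$$
\|Yp_{\mathbf m}\|=O(N^{-1/2}),\qquad N\langle p_{\mathbf m'},Yp_{\mathbf m}\rangle\to B_{\mathbf m'\mathbf m},\tag{14}
$$

$$
B_{\mathbf m'\mathbf m}=2\sum_{a<c}\int p_{m_a'}\,p_{m_c'}\,(p_{m_a})'\,(p_{m_c})'\,d\gamma\;\prod_{e\ne a,c}\mathbf 1(m_e'=m_e).
$$

Let $\Pi$ be the orthogonal projector onto the part of $M_k$ with $\lambda_1=N-k$. It commutes with $\mathcal H$ and with $\mathfrak S_k$. If some $m_a$ vanishes, then $p_{\mathbf m}$ lies in a copy of $M_{k-1}$, and $\Pi p_{\mathbf m}=0$.

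Suppose instead that all $m_a\ge1$, and repeat the computation leading to (13) with $\mathcal K$ in place of $\mathcal H$. The action on one factor is now $f\mapsto f-\langle1,f\rangle$, and the additional terms carry a factor $1/N$. By (8), $\|(\mathcal K-k)p_{\mathbf m}\|=\tilde O(1/N)$. On the kernel of $\Pi$ we have $\mathcal K\le k-1+O(1/N)$, so

$$
\|(1-\Pi)p_{\mathbf m}\|=\tilde O(1/N).\tag{15}
$$

Choose a primitive self-adjoint idempotent $e_\mu\in\mathbb R[\mathfrak S_k]$ of type $\mu$, and set

$$
\mathcal V=e_\mu\Pi M_k\cong V_{(N-k,\mu)},\qquad \mathcal P_m=e_\mu\operatorname{span}\{p_{\mathbf m}:\ m_a\ge1,\ |\mathbf m|=m\}.
$$

The space $\mathcal P_m$ is an orthogonal sum of pieces, one for each multiset $\{m_1,\dots,m_k\}$. By Young's rule, the dimension of a piece is the number of semistandard tableaux of shape $\mu$ with those entries.

By (15), $\Pi$ maps any finite sum of the spaces $\mathcal P_m$ into $\mathcal V$ in an asymptotically isometric way. By (7), (13) and (14),

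$$
\|(\mathcal H-m)\Pi P\|=\tilde O(N^{-1/2})\,\|P\|_\gamma,\qquad P\in\mathcal P_m.\tag{16}
$$

*Completeness.* For a positive integer $R$, divide the real line into $2R^2+2$ cells by the points $j/R$, with $|j|\le R^2$. Let $\Pi_R$ be the average over the permutations of the sites that preserve each cell. We show in Appendix A that

$$
\mathcal H\ge cR^2(1-\Pi_R),\tag{17}
$$

with $c$ independent of $N$ and $R$.

A unit vector $\psi\in M_k$ with $\langle\psi,\mathcal H\psi\rangle\le E$ is therefore within $C\sqrt E/R$ of $\Pi_R\psi$. The latter is a step function of $(x_1,\dots,x_k)$, constant on products of cells. Its values are bounded as $N\to\infty$, since each product of cells has positive Gaussian measure.

The finitely many indicator functions involved can be approximated by polynomials in $L^2(\gamma^{\otimes k})$. The errors measured in $M_k$ converge to the Gaussian ones, because the distribution of the sites converges weakly and all its moments are bounded. Thus, given $E$ and $\varepsilon$, there is a $D$ such that for large $N$ every such $\psi$ is within $\varepsilon$ of a polynomial of degree at most $D$. If $\psi\in\mathcal V$, applying $e_\mu\Pi$ shows that $\psi$ is within $\varepsilon$ of $\Pi(\mathcal P_0\oplus\dots\oplus\mathcal P_D)$.

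Now let $\psi\in\mathcal V$ be a unit eigenvector with eigenvalue in $[m-\frac12,m+\frac12)$. By (16) it is asymptotically orthogonal to $\Pi\mathcal P_{m'}$ for each $m'\ne m$. Since $\varepsilon$ is arbitrary,

$$
\operatorname{dist}(\psi,\Pi\mathcal P_m)\to0\tag{18}
$$

uniformly over these eigenvectors.

Let $\Theta$ be the spectral projector of $\mathcal H|_{\mathcal V}$ for this interval. For large $N$, Eq. (18) shows that its rank is at most $\dim\mathcal P_m$. On the other hand, Eq. (16) shows that $\Theta\Pi$ is asymptotically isometric on $\mathcal P_m$. Hence $\Theta\Pi$ is a bijection from $\mathcal P_m$ onto the range of $\Theta$. This gives the number of eigenvalues stated in the theorem.

*The shifts.* Let $P=\sum\alpha_{\mathbf m}p_{\mathbf m}\in\mathcal P_m$, and put

$$
F=\Pi P,\qquad z=(\mathcal H-m)F=\Pi(X+Y)P,\qquad G=(1-\Theta)(\mathcal H-m)^{-1}.
$$

Here $G$ acts on $\mathcal V$, and $\|G\|\le2$. We have exactly

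$$
\langle\Theta F,(\mathcal H-m)\Theta F\rangle=\langle F,z\rangle-\langle z,Gz\rangle.\tag{19}
$$

Since the shifts have different orders of magnitude, we measure the errors in a weighted norm. Writing $M=\max_am_a$, let

$$
\|P\|_*^2=\sum_{M\le2}\alpha_{\mathbf m}^2+\sum_{M\ge3}b^{2M-2}\alpha_{\mathbf m}^2 .
$$

We claim that

$$
\langle z,Gz\rangle=o(1/N)\,\|P\|_*^2.\tag{20}
$$

It suffices to bound the quadratic form of $|G|$ on $\Pi XP$ and on $\Pi YP$. The first bound follows from (7), which gives $\|XP\|\le C\|P\|_*/(b\sqrt N)$.

For the second, fix a large $E$. By (14), the spectrum above $E$ contributes at most $C\|P\|_\gamma^2/(N(E-m))$, with $C$ independent of $E$. Below $E$ there are boundedly many eigenvectors. By (15) and (18), each of them is within $o(1)$ of a polynomial of bounded degree and norm. By (14), its scalar product with $YP$ is then $o(N^{-1/2})\|P\|_\gamma$. Letting first $N$ and then $E$ tend to infinity proves (20).

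We turn to the first term of (19). By (15),

$$
\langle F,z\rangle=\langle P,XP\rangle+\langle P,YP\rangle+\tilde O(N^{-3/2})\|P\|_\gamma^2 .
$$

In $\langle p_{\mathbf m'},Xp_{\mathbf m}\rangle$ we may drop the condition that the sites be distinct, at a cost $\tilde O(N^{-2})$, by the first estimate in (7). The sum then factorizes. Two different vectors $\mathbf m,\mathbf m'$ with the same total degree differ in at least two places, so by (7) and (8) the off-diagonal elements are $\tilde O(N^{-2})$. The diagonal ones are given by the last estimate in (7). As $b^2\sim2\log N$, we obtain

$$
N\langle P,XP\rangle=\sum_{M\ge3}w_{\mathbf m}\alpha_{\mathbf m}^2+o(1)\|P\|_*^2,\tag{21}
$$

where $w_{\mathbf m}$ is the expression (11) for the entries $m_a$.

Let $P_0$ be the part of $P$ with $M\le2$. Since $\|P-P_0\|_\gamma\le\|P\|_*/b^2$, Eq. (14) gives

$$
N\langle P,YP\rangle=(P_0,BP_0)_\gamma+o(1)\|P\|_*^2.\tag{22}
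$$

The numbers $r$ and $s$ of ones and twos in $P_0$ are fixed by $r+s=k$ and $r+2s=m$. With $p_1=x$ and $p_2=(x^2-1)/\sqrt2$, the integrals needed for $B$ are

$$
2\int p_1^2(p_1')^2\,d\gamma=2,\qquad 2\int p_2^2(p_2')^2\,d\gamma=20,\qquad 2\int p_1p_2\,p_1'p_2'\,d\gamma=4 .
$$

The last one occurs both as a direct and as an exchange term. Let $J$ be the sum of all the transpositions of $\mathfrak S_k$. Since those exchanging equal degrees act trivially, on this piece

$$
B=2\binom r2+20\binom s2+4rs+4\Big[J-\binom r2-\binom s2\Big].
$$

On the image of $e_\mu$, with $\mu=(k-t,t)$, we have $J=\operatorname{ct}(\mu)=\binom k2-t(k+1-t)$. Substituting, we find that $B$ is the scalar (10).

Let $Q$ be the quadratic form on $\mathcal P_m$ equal to $w_\tau\|\cdot\|_\gamma^2$ on the piece containing the entries of $\tau$. Eqs. (19)–(22) say that

$$
N\langle\Theta F,(\mathcal H-m)\Theta F\rangle=Q(P)+o(1)\|P\|_*^2,\qquad \|\Theta F\|^2=\big(1+o(1)\big)\|P\|_\gamma^2 .
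$$

If no $w_\tau$ vanishes, then $Q(P)\ge c\|P\|_*^2$. The error is thus a relative one, and the min-max principle yields (12).

If some $w_\tau$ vanishes, then $\tau$ is one of the four tableaux listed above, and it is the only one with its shape and sum. The interval then contains a single eigenvalue, which equals $m$ by Proposition 1. This completes the proof of Theorem 2. ∎

By (9), only the sectors with $k\le3E$ can contain energies up to $E$. Theorem 2 therefore needs to be applied to finitely many pairs $(\mu,m)$, which do not depend on $n$. Combining it with Proposition 1, we obtain the following result.

**Corollary 3.** *For every $E\ge4$ there is an $N_0(E)$ such that, for all $N\ge N_0(E)$ and $n\ge2$, the only integer energies not exceeding $E$ are $0,1,2$ and, if $n\ge3$, also $3$. They are the first three levels and the fifth. Their eigenspaces are spanned by the states $\varphi_0,\dots,\varphi_3$, and have dimensions*

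$$
\binom{N+n-1}N,\quad (N-1)\binom{N+n-2}N,\quad (N-1)\binom{N+n-2}N,\quad \binom{N-1}2\binom{N+n-3}N .
$$

The statement on the order of the levels is read off from the following example.

### 4.1 Example

Table 1 lists all the levels below $7/2$ for large $N$, in increasing order. Each has degeneracy $\dim W_\lambda$, so the fifth row is absent when $n=2$.

**Table 1.** The lowest levels for large $N$. The nonzero shifts are given up to a factor $1+o(1)$.

| $\tau$ | $\lambda$ | Energy |
|---|---|---|
| empty | $(N)$ | $0$ |
| $[1]$ | $(N-1,1)$ | $1$ |
| $[2]$ | $(N-1,1)$ | $2$ |
| $[1\,1]$ | $(N-2,2)$ | $2+2/N$ |
| column $1,2$ | $(N-2,1,1)$ | $3$ |
| $[1\,1\,1]$ | $(N-3,3)$ | $3+6/N$ |
| $[1\,2]$ | $(N-2,2)$ | $3+8/N$ |
| $[3]$ | $(N-1,1)$ | $3+8(\log N)^2/(3N)$ |

The noninteger fourth level observed in [1] is thus, for large $N$, a state of two magnons in the lowest mode, raised above $2$ by their repulsion. Although the shifts are only asymptotic, the order of the first five rows already agrees with the data of [1] for $N=5$ and $n=3$. In that case the dimensions of the corresponding $W_\lambda$ are $21,24,24,15,6$, which are the degeneracies reported there.

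## 5. Statistical properties of the spectrum

The freezing trick does not yield the partition function $\mathcal Z=\operatorname{tr}e^{-\beta\mathcal H}$, because the associated dynamical model is only partially solved [1]. We shall now see that its large $N$ limit can nevertheless be computed.

**Theorem 4.** *Fix $n\ge2$ and $q=e^{-\beta}\in(0,1)$, and let $D_N=\binom{N+n-1}{n-1}$. Then*

$$
\lim_{N\to\infty}\frac{\mathcal Z}{D_N}=\prod_{j\ge1}\frac1{(1-q^j)^{n-1}},\qquad \lim_{N\to\infty}\frac{\mathcal Z}{\mathcal Z_{\rm PF}}=1 .\tag{23}
$$

*Proof.* Let $s_\mu$ be the Schur function. Weyl's formula gives

$$
\dim W_{(N-k,\mu)}=s_\mu(1^{n-1})\prod_{j=1}^{n-1}\frac{N-k-\mu_j+j}{j}.
$$

Hence $\dim W_{(N-k,\mu)}/D_N$ tends to $s_\mu(1^{n-1})$ and is bounded by it. Also $s_\mu(1^{n-1})\le(k+1)^{n^2}$, since a semistandard tableau is determined by the number of times each entry occurs in each row.

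In Appendix B we prove that, for every $\beta>0$,

$$
\sum_{\lambda_1=N-k}\operatorname{tr}_{V_\lambda}e^{-\beta\mathcal H}\le C(k+1)^C,\tag{24}
$$

where $\lambda$ has at most $n$ rows and $C$ depends only on $\beta$ and $n$. Write $e^{-\beta\mathcal H}$ as a product of three equal factors. By (9) and (24), the energies above $E$ contribute to $\mathcal Z/D_N$ at most

$$
Ce^{-\beta E/3}\sum_k(k+1)^Ce^{-\beta k/9},
$$

uniformly in $N$. We can therefore pass to the limit level by level. By Theorem 2,

$$
\lim_{N\to\infty}\frac{\mathcal Z}{D_N}=\sum_\mu s_\mu(1^{n-1})\sum_{\tau\text{ of shape }\mu}q^{|\tau|}=\sum_\mu s_\mu(1^{n-1})\,s_\mu(q,q^2,\dots).
$$

Cauchy's identity gives the first limit in (23).

For the second, recall Polychronakos's formula [7]

$$
\mathcal Z_{\rm PF}=\sum_{k_1+\dots+k_n=N}\frac{(q)_N}{(q)_{k_1}\cdots(q)_{k_n}},\qquad (q)_k=\prod_{j=1}^k(1-q^j).
$$

The sum has $D_N$ uniformly bounded terms, which tend to $(q)_\infty^{1-n}$ when all the $k_i$ tend to infinity. The fraction of terms with some $k_i$ below a fixed bound tends to zero, so $\mathcal Z_{\rm PF}/D_N$ has the same limit. ∎

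We close this section with a remark on the bulk of the spectrum. A non-Gaussian, Wigner-like level density was reported in [1] for $N\le21$. The estimates (4) show that this is a finite-size effect, by the standard argument for local Hamiltonians [17].

Indeed, the operators $S_{i,i+1}-1/n$ are orthogonal with respect to the normalized trace. The variance of the energy is therefore $\sigma^2=(1-n^{-2})\sum_ih_i^2\asymp N^5$, while $h_i\le CN^2$. Remove the bond $(N,1)$ and every $\lceil N^{1/4}\rceil$-th bond. The part removed has variance $O(N^{19/4})=o(\sigma^2)$, so by the Hoffman–Wielandt inequality it does not affect the limiting law of the standardized energy. What remains is a sum of independent block energies, each of size $O(N^{9/4})=o(\sigma)$. By Lindeberg's theorem, the standardized level density converges to the Gaussian law.

## 6. Conclusions

We have shown that the low-lying spectrum of the chain (2) is a weakly split copy of that of the PF chain, and we have computed the splitting to leading order. The result explains why exactly four algebraic levels were found. A magnon in a Hermite mode of degree at least three is shifted by the bond that closes the chain. Two or more magnons in the first two modes repel each other, except for a single pair in the antisymmetric state. Table 2 compares our results with those of Ref. [1].

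**Table 2.** Comparison with Ref. [1].

| Property | Ref. [1] | This paper |
|---|---|---|
| Levels determined | $0,1,2,3$ | All in any bounded range, as $N\to\infty$ |
| Number of algebraic states | Upper bound | Exact, for all $N\ge5$ |
| Position of the algebraic levels | Conjectured | Proved for large $N$ |
| No other integer levels | Conjectured | Proved in any bounded range, for large $N$ |
| Partition function | Unknown | Large $N$ limit at every temperature |
| Gaussian distribution of sites | Heuristic | Proved |

Two problems remain. The first is to prove the order of the five lowest levels for every $N\ge5$. The second is to exclude integer eigenvalues throughout the spectrum. At high energy the levels are so dense that this will probably require arithmetic information on the sites.

## Appendix A. Bounds for open subchains

Let $I$ be a set of consecutive sites in $\{1,\dots,N\}$, and define

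$$
\mathcal H_I=\sum_{i,i+1\in I}h_i(1-S_{i,i+1}),\qquad \mathcal K_I=\frac1{|I|}\sum_{i<j\in I}(1-S_{ij}),
$$

where the bond $(N,1)$ is never included. We start from the inequality

$$
\frac{1-S_{il}}{x+y}\le\frac{1-S_{ij}}x+\frac{1-S_{jl}}y,\qquad x,y>0 .
$$

It is obvious in the trivial and sign representations of $\mathfrak S_3$, and is the Cauchy–Schwarz inequality in the permutation representation. This is the three-site case of the octopus inequality [8,18]. Its use to bound a chain by the total spin follows [12,14].

Let $y$ be strictly increasing on $I$, with zero sum. By iteration,

$$
1-S_{jl}\le(y_l-y_j)\sum_{j\le i<l}\frac{1-S_{i,i+1}}{y_{i+1}-y_i}.
$$

For each bond $i$ we have $\sum_{j\le i<l}(y_l-y_j)=|I|\sum_{l>i}y_l$, where $j$ and $l$ run over $I$. Summing over all pairs gives

$$
\mathcal K_I\le\sum_{i,i+1\in I}\frac{\sum_{l>i}y_l}{y_{i+1}-y_i}\,(1-S_{i,i+1}).\tag{A.1}
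$$

For the whole chain and $y=\xi$, the coefficients are $v_iu_i\le\frac32h_i$, by (5). This proves (9).

Next let $L_I$ be the one-magnon operator of $\mathcal H_I$, and let $y$ be an eigenvector for its gap $g_I$. We may take $y$ strictly increasing, by the Perron–Frobenius theorem applied to the tridiagonal equation satisfied by its differences. Since $h_i(y_{i+1}-y_i)=g_I\sum_{l>i}y_l$, Eq. (A.1) becomes $\mathcal H_I\ge g_I\mathcal K_I$.

We claim that if the sites of $I$ lie in one of the cells of Section 4, and $|I|\ge2$, then $g_I\ge cR^2$. Consequently

$$
\mathcal H_I\ge cR^2\,\mathcal K_I .\tag{A.2}
$$

In a bounded cell $\xi_i^2$ varies by at most $2$, so by (4) the spacings in $I$ are comparable to each other. Their sum is at most $1/R$, and hence $h_i\ge c|I|^2R^2$. The claim follows, since the path with unit couplings has gap at least $4/|I|^2$.

In the left unbounded cell $v_i\ge iR$, so the $j$-th bond of $I$ has coupling at least $(2jR/3)^2$. The dual form of Hardy's inequality,

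$$
\sum_i\Big(\sum_{j\ge i}a_j\Big)^2\le4\sum_jj^2a_j^2,
$$

applied to the differences of a function on $I$, gives $g_I\ge R^2/9$. The right unbounded cell is symmetric.

Finally, let $I$ run over the sets of sites of the nonempty cells. The operators $\mathcal K_I$ commute, and each is at least $1/2$ outside its kernel. Their common kernel is the range of $\Pi_R$. Since $\mathcal H\ge\sum_I\mathcal H_I$, Eq. (17) follows from (A.2).

## Appendix B. A uniform trace bound

To prove (24) we first obtain a crude bound, and then improve it by means of the gap, as is done for the free energy in [12,14].

Let $I$ be any set of consecutive sites. Cutting it along the cells and using $g_{I'}\ge cR^2$ on each piece $I'$, we see that $L_I$ has at most $2R^2+2$ eigenvalues below $cR^2$, for every $R$. Hence

$$
\operatorname{tr}e^{-tL_I}\le\eta(t)<\infty,
$$

with $\eta(t)\ge1$ independent of $I$ and $N$.

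Fix a reference spin value. Let $T_I(j,t)$ be the trace of $e^{-t\mathcal H_I}$ over the states of $I$ in which exactly $j$ spins differ from it. Consider a basis state in which these spins occupy the set $\Omega$. Its diagonal matrix element is at most the probability that the symmetric exclusion process started at $\Omega$ is again at $\Omega$ at time $t$. By Liggett's comparison inequality [19, Proposition VIII.1.7], this probability is at most

$$
\prod_{i\in\Omega}\sum_{i'\in\Omega}\pi_t(i,i'),\qquad \pi_t=e^{-tL_I}.
$$

Therefore

$$
T_I(j,t)\le\frac{n^j}{j!}\sum_f\ \sum_{i_1,\dots,i_j\in I}\ \prod_{a=1}^j\pi_t(i_a,i_{f(a)}),
$$

where $f$ runs over the $j^j$ maps of $\{1,\dots,j\}$ into itself. The variables not lying on a cycle of $f$ can be summed successively, each giving $1$. Each cycle gives the trace of a power of $\pi_t$, which is at most $\eta(t)$. Thus

$$
T_I(j,t)\le\big(e\,n\,\eta(t)\big)^j.\tag{B.1}
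$$

Now let $I$ be the set of sites of a cell. A representation $V_\lambda$ of the permutations of $I$, with at most $n$ rows and $|I|-\lambda_1=j$, occurs at least once among the states with $j$ deviating spins. On it $\mathcal H_I\ge cR^2j/2$, by (A.2). Its multiplicity among the states with $k$ deviating spins is at most $(k+1)^{n^2}$, by the same count of tableaux as in Section 5. Hence

$$
T_I(k,\beta)\le(k+1)^{n^2}\sum_{j\ge0}e^{-\beta cR^2j/4}\,T_I(j,\beta/2)\le2(k+1)^{n^2},
$$

where the last step follows from (B.1) once $R$ is chosen large enough in terms of $\beta$ and $n$.

With this $R$ fixed, we use $\mathcal H\ge\sum_I\mathcal H_I$ and sum over the ways of distributing $k$ deviating spins among the $2R^2+2$ cells. The trace of $e^{-\beta\mathcal H}$ over the states with $k$ deviating spins is then at most $C(k+1)^C$. Every $V_\lambda$ appearing in (24) occurs among these states, which proves that inequality.
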